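\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Leb}{\mathscr L}
\newcommand{\MCP}{\mathrm{MCP}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title[Fat off one point, with no MCP]{A two-step sub-Riemannian structure, fat off one point, with ample geodesics and no measure contraction}
\author{Claude}
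\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C17, 53C21}
\keywords{measure contraction property, fat distribution, ample geodesic}

\begin{document}

\begin{abstract}
We exhibit a compact equiregular sub-Riemannian manifold of step $2$ whose distribution is fat outside a single point, whose geodesics are all ample of step at most $3$, and on which no Radon measure of full support satisfies a measure contraction inequality, even for one fixed ratio and with an arbitrarily small constant. Its dimension, $10$, is the least possible. This strengthens a theorem of Rizzi and Zhang, and shows that a uniform bound on the length of the geodesic flags is no substitute for analyticity in the theorem of Badreddine and Rifford. We also determine all ranks and dimensions in which ampleness does imply measure contraction. Finally, we show that in step $2$ the ideal structures without measure contraction have the same $C^\infty$ closure as the non-ideal structures, and that on an ideal manifold the failure is confined to a nowhere dense set, which can have almost full volume.
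\end{abstract}

\maketitle

\section{Introduction}

The measure contraction property $\MCP(K,N)$ of Ohta \cite{O07} and Sturm \cite{S06} limits the loss of mass when a set is contracted to a point along geodesics. Let $Z_s(x,A)$ be the set of points $\gamma(s)$, where $\gamma:[0,1]\to M$ is a minimizing geodesic from $x$ to a point of $A$. On spaces with negligible cut loci, $\MCP(0,N)$ for a measure $\mu$ reads
\begin{equation}\label{eMCP}
\mu(Z_s(x,A))\ge s^N\mu(A),\qquad s\in[0,1].
\end{equation}
Juillet \cite{J09} discovered that this inequality holds in the Heisenberg groups, although the curvature-dimension condition does not. In step at least $3$ it can fail, as shown by Borza and Rizzi \cite{BR25}.

This paper is about step $2$. \emph{Throughout, a structure $(\cH,g)$ on a connected $n$-manifold $M$ is smooth, of constant rank $k<n$ and of step $2$.} In particular it is equiregular, and $2\le k<n\le k(k+1)/2$. We say that it \emph{has the $\MCP$} if every smooth positive measure satisfies $\MCP(0,N)$ for some finite $N$.

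On compact manifolds, real-analytic structures have the $\MCP$ by a theorem of Badreddine and Rifford \cite{BR20}, and so do fat structures \cite[Corollary 9.24]{BMR26}. Rizzi and Zhang \cite[Theorem 1]{RZ26} recently found a compact structure, with $(k,n)=(3,4)$, which is ideal and satisfies no $\MCP(K,N)$ for any smooth positive measure. Their distribution is nowhere fat and has an abnormal curve through every point. The failure comes from a geodesic which is abnormal to infinite order at one point, that is, which is not ample in the sense of \cite{ABR18}. They mention the expectation that a finite-order condition on geodesic flags could replace analyticity \cite[\S1.1]{RZ26}.

Our main result shows that even the strongest bound on the length of these flags, short of fatness itself, does not suffice. The failure occurs in the following strong sense.

\begin{definition}
A point $o\in M$ is \emph{collapsing} if, for every Radon measure $\mm$ of full support, every $s\in(0,1)$, every $\delta>0$ and every neighbourhood $\cO$ of $o$, there are $x\in\cO$ and a compact set $A\subset\cO$ such that $\mm(Z_s(x,A))<\delta\,\mm(A)$.
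\end{definition}

A collapsing point excludes $\MCP(K,N)$ and its local version for all $K$, all finite $N$ and all such $\mm$. It also excludes qualitative contraction conditions like the one of \cite{CH15}.

\begin{theorem}\label{tmain}
There exist a compact equiregular sub-Riemannian manifold $M$ of step $2$ and dimension $10$, and a point $o\in M$, such that:
\begin{enumerate}[(i)]
\item the distribution is fat on $M\setminus\{o\}$; in particular it has no non-constant abnormal curve, minimizing or not;
\item every non-constant geodesic is ample, of step at most $3$, at each of its points;
\item $o$ is collapsing; in particular no Radon measure of full support satisfies $\MCP(K,N)$, for any $K\in\R$ and $N\in(1,\infty)$.
\end{enumerate}
In dimension at most $9$, every compact structure satisfying \textup{(i)} and \textup{(ii)} has the $\MCP$.
\end{theorem}

The exceptional point in (i) cannot be removed, and $3$ cannot be replaced by $2$ in (ii), since either change makes the distribution fat. Dropping (i), we can say exactly when ampleness is enough. Below, ``all geodesics are ample'' refers to all non-constant geodesics at all their points.

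\begin{theorem}\label{ttypes}
Let $2\le k<n\le k(k+1)/2$.
\begin{enumerate}[(a)]
\item If $k\le3$ or $n=k+1$, a compact ideal structure of rank $k$ and dimension $n$ has the $\MCP$ if and only if all its geodesics are ample. Otherwise it has a collapsing point.
\item If $k\ge4$ and $n\ge k+2$, there is a compact structure of rank $k$ and dimension $n$ with a collapsing point, all of whose geodesics are ample of step at most $3n+7$.
\end{enumerate}
\end{theorem}

The next result locates the counterexamples among all structures.

\begin{theorem}\label{tstable}
Let $M$ be compact, and give the space of structures of rank $k$ on $M$ the $C^\infty$ topology. The following three sets have the same closure:
\begin{enumerate}[(a)]
\item the non-ideal structures;
\item the structures that do not have the $\MCP$;
\item the ideal structures with a collapsing point.
\end{enumerate}
Moreover, if $\cH$ has a smooth non-constant abnormal curve, which is always the case for odd $k$, then every conformal class of metrics on $\cH$ contains an element of \textup{(c)}.
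\end{theorem}

So, although an ideal structure need not have the $\MCP$, a structure is \emph{stably} ideal if and only if it \emph{stably} has the $\MCP$. Our last result concerns the size of the set where the failure takes place.

\begin{theorem}\label{tsize}
Let $\mu$ be a smooth positive measure on a compact manifold with an ideal structure. Every point of an open dense set has a neighbourhood $\cO$ such that \eqref{eMCP} holds, with some finite $N$, for all $x\in\cO$ and all Borel sets $A\subset\cO$.

On the other hand, there is a compact $4$-manifold with a smooth positive probability measure which, for every $\eps>0$, carries an ideal structure whose collapsing points have measure at least $1-\eps$.
\end{theorem}

\subsection{Sketch of the argument}
Transport a covector along a geodesic, and let $\eta(t)$ be its restriction to the distribution. For short geodesics with small covector, the Jacobian of the exponential map is comparable to the determinant of the quadratic form $\int_0^1|\eta|^2$. Collapse therefore occurs if the mass of $|\eta|^2$ can concentrate near $t=1$.

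In \cite{RZ26} the degeneracy is carried by one geodesic through $o$. We use instead a family of ellipses that shrink to $o$ without passing through it. The corank is $2$. One vertical direction bends the geodesics into these ellipses, and with respect to the other they are abnormal up to an error that is flat at $o$. Their curvature tends to infinity, so their limit is a constant curve, about which ampleness says nothing.

Conversely, we show that a failure of the $\MCP$ on an ideal manifold always produces geodesics of length $\ell\to0$ that are abnormal up to $O(\ell^\infty)$. Linear algebra then gives the restrictions on rank and dimension, and a closing lemma turns these geodesics into abnormal minimizers of nearby structures.

Several ingredients are borrowed. The proof of Proposition \ref{ptame} follows the semiconcavity argument of \cite{BR20}. Deriving Bernstein-type inequalities from the stabilization of a chain of ideals is a classical device, see \cite{RY97}. Lemma \ref{lgeneric} is a transversality argument in the spirit of \cite{CJT06}; for perturbations by potentials in sub-Riemannian geometry see \cite{AZ24}. That measure contraction forces a measure to be comparable to a smooth one was proved for Riemannian manifolds by Han \cite{H20}; see \cite{GM26} for related sub-Finsler results.

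\section{Preliminaries}

\subsection{Sub-Riemannian manifolds}
The standard facts below can be found in \cite{ABB20}. Near a given point we fix a chart and an orthonormal frame $X_1,\dots,X_k$, write covectors as row vectors, and use Euclidean norms. Put
\[
h(\xi,\lambda)=(\lambda X_i(\xi))_{i}\in\R^k,\qquad G(\lambda)_{ij}=\lambda\,[X_j,X_i](\xi).
\]
Step $2$ means that $G$ is injective on the annihilator $\cH_\xi^\perp$. The distribution is \emph{fat} at $\xi$ if the skew-symmetric matrix $G(\lambda)$ is invertible for all $\lambda\in\cH_\xi^\perp\setminus\{0\}$.

Let $\gamma$ be a horizontal curve with control $u$, so that $\dot\gamma=\sum u_iX_i(\gamma)$. An \emph{adjoint covector} along $\gamma$ is a solution of
\begin{equation}\label{eadj}
\dot\lambda=-\sum_i u_i\,\lambda\,DX_i(\gamma),
\end{equation}
and $\eta=h(\gamma,\lambda)$ is its \emph{horizontal part}. If $E_x$ is the end-point map on $L^2([0,1],\R^k)$ based at $x=\gamma(0)$, then
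\begin{equation}\label{edual}
\dot\eta=G(\lambda)u,\qquad \lambda(1)\,dE_x(u)v=\int_0^1\la\eta,v\ra\,dt.
\end{equation}
The curve is \emph{abnormal} if $\eta\equiv0$ for some non-zero adjoint covector.

By a \emph{geodesic} we mean a normal geodesic, that is, a curve with an adjoint covector $p$ whose horizontal part is $u$. Equivalently, $(\gamma,p)$ is a trajectory of the Hamiltonian $H=\frac12|h|^2$. Then $|u|$ is constant, and we write $\gamma(t)=\exp_{\gamma(0)}(tp(0))$. In step $2$ every constant-speed length minimizer is a geodesic, by the Goh condition. A complete structure is \emph{ideal} if it has no non-constant abnormal minimizer.

A geodesic, its covector and a further adjoint covector form an integral curve $(\gamma,p,\lambda)$ of the vector field $W$ given by
\begin{equation}\label{eW}
\dot\xi=\sum u_iX_i,\qquad \dot p=-\sum u_i\,p\,DX_i,\qquad\dot\lambda=-\sum u_i\,\lambda\,DX_i,\qquad u=h(\xi,p).
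\end{equation}
Regard $\eta=h(\xi,\lambda)$ as a function of $(\xi,p,\lambda)$. Then $W^j\eta$ is linear in $\lambda$ and is a homogeneous polynomial of degree $j$ in $p$. By \eqref{edual},
\begin{equation}\label{eW2}
W\eta=G(\lambda)u,\qquad W^2\eta=G(\lambda)G(p)u+\dot G\,u,
\end{equation}
where $\dot G$, the derivative of $G(\lambda)$ along $W$, depends on $p$ only through $u$.

A smooth horizontal curve with non-zero velocity is \emph{ample of step at most $m$} at $t_0$ if no non-zero adjoint covector satisfies $\eta(t_0)=\dots=\eta^{(m-1)}(t_0)=0$. This is the dual form of the condition $\mathscr F^m_\gamma=T_{\gamma(t_0)}M$ of \cite{ABR18}. It does not depend on the parametrization. It does not depend on the frame of $\cH$ either, orthonormal or not, because a change of frame alters \eqref{eadj} by a term of size $O(|\eta|)$. A complete structure whose geodesics are all ample is ideal.

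\subsection{Measure contraction property}
For any measure $\mm$ and fixed $s$, Ohta's $\MCP(K,N)$ implies $\mm(Z_s(x,A))\ge\frac12s^N\mm(A)$ when $A\cup\{x\}$ has small diameter. This is why a collapsing point excludes it. Note that the collapsing points form a closed set.

For the positive results we use the following known facts. Write $d_x=d(x,\cdot)$, let $\cS(x)$ be the open set where $d_x^2$ is smooth, and let $\Delta_\mu$ be the sub-Laplacian of a smooth positive measure $\mu$.

\begin{proposition}\label{pknown}
Let $M$ be compact and ideal.
\begin{enumerate}[(a)]
\item The function $d^2$ is locally Lipschitz in charts on $M\times M$ \cite{AL09}.
\item If $y\in\cS(x)$, then $x\in\cS(y)$, and the minimizing geodesic from $x$ to $y$ is unique. Its covector $p(1)$ is the differential of $\frac12d_x^2$ at $y$, and $\gamma(t)\in\cS(x)$ for $0<t\le1$ \textup{(\cite[Chapter 11]{ABB20}, \cite[Proposition 5]{RZ26})}.
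\item Let $N>1$. If $\frac12\Delta_\mu d_x^2\le N$ on $\cS(x)$ for all $x$, then $\MCP(0,N)$ holds. If this bound holds on $\cS(x)\cap\cO$ for all $x$ in a neighbourhood $\cO$ of a point, then \eqref{eMCP} holds for $x$ and $A$ in a smaller neighbourhood \textup{(\cite[Proposition 6]{RZ26} and its proof)}.
\end{enumerate}
\end{proposition}

\subsection{A criterion for collapse}
Along the geodesic $t\mapsto\exp_x(tp)$, let $\Gamma_s(x,p)$ be the quadratic form $\lambda(0)\mapsto\int_0^s|\eta|^2dt$. Rescaling time gives $\Gamma_s(x,p)=s\,\Gamma_1(x,sp)$.

\begin{lemma}\label{lsmall}
For every $o\in M$ there are $\eps,C>0$ with the following property. If $|x-o|<\eps$ and $|p|<\eps$, then $t\mapsto\exp_x(tp)$, $t\in[0,1]$, is the only minimizing geodesic between its endpoints, and
\[
C^{-1}\det\Gamma_1(x,p)\le\det d_p\exp_x\le C\det\Gamma_1(x,p).
\]
\end{lemma}

\begin{proof}
Choose $r_0,C_0>0$ such that, for $|x-o|<r_0$ and $\|v\|<r_0$, the curve from $x$ with control $v$ stays in the chart and $\|d^2E_x(v)\|\le C_0$. Let $u$ be the control of the geodesic and $p_1$ its final covector. For small $\eps$ we have $\|u\|<r_0$ and $C_0|p_1|\le\frac12$. By \eqref{edual},
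\begin{equation}\label{eLag}
u=dE_x(u)^*p_1.
\end{equation}
Thus $u$ is a critical point of $v\mapsto\frac12\|v\|^2-p_1E_x(v)$, which is strictly convex on $\{\|v\|<r_0\}$. Every other control with the same endpoint therefore has larger norm.

Differentiating \eqref{eLag} and $\exp_x(p)=E_x(u)$ with respect to $p$ gives
\[
d_p\exp_x=dE_x(u)\,(I-B)^{-1}\,dE_x(u)^*\,\frac{\partial p_1}{\partial p},
\]
where $B$ is the symmetric operator representing $p_1d^2E_x(u)$. Since $\|B\|\le\frac12$, we have $\frac23I\le(I-B)^{-1}\le2I$. The matrix $dE_x(u)dE_x(u)^*$ represents the form $\lambda(1)\mapsto\int_0^1|\eta|^2$. Finally, $\partial p_1/\partial p$ and the map $\lambda(0)\mapsto\lambda(1)$ tend to the identity as $p\to0$, uniformly in $x$. The estimate follows.
\end{proof}

We say that $o$ satisfies condition \eqref{eC} if for all $s\in(0,1)$ and $\delta>0$ there is an integral curve of $W$ on $[0,1]$ with
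\begin{equation}\label{eC}\tag{C}
|\gamma(0)-o|<\delta,\qquad|p(0)|<\delta,\qquad\int_0^s|\eta|^2dt<\delta\int_0^1|\eta|^2dt.
\end{equation}

\begin{proposition}\label{pcollapse}
On an ideal manifold, every point satisfying \eqref{eC} is collapsing.
\end{proposition}

\begin{proof}
Suppose that $\mm(Z_s(x,A))\ge c\,\mm(A)$ for all $x\in\cO$ and all compact $A\subset\cO$, where $c>0$ and $\cO$ is an open neighbourhood of $o$. We first show that $\mm$ is comparable to the Lebesgue measure $\Leb$ near $o$.

Fix a non-constant geodesic $\gamma_0:[0,1]\to\cO$ whose points and covectors all lie in the range of Lemma \ref{lsmall}. For $(x,p)$ near its initial data put $z=\exp_x(sp)$ and $y=\exp_x(p)$. No non-trivial segment of $\gamma_0$ is abnormal, so the corresponding forms $\Gamma_1$ are positive definite. By Lemma \ref{lsmall}, each of the pairs $(x,z)$, $(x,y)$, $(z,y)$ is a local coordinate system. For the last pair, use that $(x,p)\mapsto(z,p(s))$ is a local diffeomorphism and that $y=\exp_z((1-s)p(s))$.

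Hence $x=\mathbf x(z,y)$ on a small product neighbourhood of $(\gamma_0(s),\gamma_0(1))$, where the maps $\mathbf x(z,\cdot)$ and $\mathbf x(\cdot,y)$ are injective, with Jacobians bounded above and away from zero. For a compact set $A'\times A$ in this neighbourhood, define
\[
A_x=\{y\in A:x\in\mathbf x(A',y)\},\qquad A'_x=\{z\in A':x\in\mathbf x(z,A)\}.
\]
By uniqueness of the minimizers, $A'_x=Z_s(x,A_x)$. Integrating the inequality $\mm(A'_x)\ge c\,\mm(A_x)$ in $x$ gives, by Fubini's theorem,
\[
\int_{A'}\Leb(\mathbf x(z,A))\,d\mm(z)\ge c\int_A\Leb(\mathbf x(A',y))\,d\mm(y).
\]
Thus $\mm(A)\Leb(A')\le C\,\mm(A')\Leb(A)$. Choosing $\gamma_0(1)=o$ and a fixed ball as $A'$, we get $\mm\le C\Leb$ near $o$. Choosing $\gamma_0(s)=o$ and a fixed ball as $A$, we get $\Leb\le C\mm$ near $o$.

It follows that $\Leb(Z_s(x,A))\ge c'\Leb(A)$ for $x$ and $A$ near $o$. Let $p$ be a small covector with $H(x,p)>0$, and take $A=\exp_x(P)$, where $P$ is a closed ball shrinking to $p$. Since $Z_s(x,A)=\exp_x(sP)$, we obtain $s^n\det d_{sp}\exp_x\ge c'\det d_p\exp_x$. By Lemma \ref{lsmall},
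\[
\det\Gamma_s(x,p)\ge c''\det\Gamma_1(x,p),
\]
with $c''>0$ independent of $(x,p)$. The eigenvalues of $\Gamma_s$ relative to $\Gamma_1$ lie in $[0,1]$, so each of them is at least $c''$. Thus $\Gamma_s\ge c''\Gamma_1$. On constant geodesics $\Gamma_s=s\Gamma_1$. This contradicts \eqref{eC} for small $\delta$.
\end{proof}

\begin{corollary}\label{cnonample}
On an ideal manifold, a point at which some non-constant geodesic is not ample is collapsing.
\end{corollary}

\begin{proof}
Let the point be $\gamma(0)$. The adjoint covectors form a finite-dimensional space, so for some non-zero one $\eta$ is flat at $0$. The function $\Phi(\tau)=\int_0^\tau|\eta|^2$ is then flat at $0$, and it is positive for $\tau>0$ because the structure is ideal. If $\Phi(s\tau)\ge\delta\Phi(\tau)$ for all small $\tau$, then $\Phi(s^m\tau)\ge\delta^m\Phi(\tau)$ for all $m$, contradicting flatness. So \eqref{eC} holds, with initial covector $\tau p(0)$ for a suitable small $\tau$.
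\end{proof}

\section{Construction of the structure}

On $\R^4$ consider the one-forms and the quadratic form
\begin{gather*}
\alpha=\tfrac12(x_1dx_3-x_3dx_1+x_4dx_2-x_2dx_4),\qquad
\beta=\tfrac12(x_1dx_2-x_2dx_1+x_3dx_4-x_4dx_3),\\
Q(x)=x_1^2+4x_2^2+x_3^2+x_4^2.
\end{gather*}
We use coordinates $(x,y,z)\in\R^4\times\R^4\times\R^2$, and write $\alpha_x,\beta_x$ and $\alpha_y,\beta_y$ for the copies of $\alpha,\beta$ on the first two factors. Fix $\rho_0>0$ and a smooth non-decreasing function $\phi:\R\to[0,1]$ with $\phi(\rho)=e^{-1/\rho}$ for small $\rho>0$ and $\phi(\rho)=1$ for $\rho\ge\rho_0$. Put
\[
f=\phi(|x|^2+|y|^2+|z|^2).
\]
The existence part of Theorem \ref{tmain} follows from a local statement.

\begin{theorem}\label{tloc}
Let $\cH=\ker\vartheta_1\cap\ker\vartheta_2$ and $g=\sum_{i=1}^8d\zeta_i^2|_\cH$ on $\R^{10}$, where
\begin{gather*}
\vartheta_1=dz_1-f\alpha_x-\alpha_y,\qquad\vartheta_2=dz_2-\beta_x-\beta_y,\\
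\zeta=(x_1,\,2x_2,\,x_3,\,x_4,\,y_1+Q(x),\,y_2,\,y_3,\,y_4).
\end{gather*}
Then $\cH$ has step $2$ and is fat outside the origin, all geodesics are ample of step at most $3$, and the origin satisfies \eqref{eC}.
\end{theorem}

\subsection{Proof of Theorem \ref{tloc}}
The three assertions are the three lemmas below. We use the frame of $\cH$ dual to the forms $d\zeta_i$, so that the control of a horizontal curve is $u=\dot\zeta$. Equation \eqref{eadj} says that $\lambda$ is transported by the flow of $\sum u_i(t)X_i$. Writing $\lambda=\sum\eta_id\zeta_i+\sum c_a\vartheta_a$ and using Cartan's formula, it becomes
\begin{equation}\label{ecoframe}
\sum_i\dot\eta_i\,d\zeta_i+\sum_a\dot c_a\,\vartheta_a=-\sum_ac_a\,\iota_{\dot\gamma}d\vartheta_a.
\end{equation}

\begin{lemma}
The distribution has step $2$ and is fat outside the origin.
\end{lemma}

\begin{proof}
Let $c=(c_1,c_2)\ne0$, and identify $\cH$ with $\R^8$ through $(dx,dy)$. Up to sign, $G(c_1\vartheta_1+c_2\vartheta_2)$ represents the two-form
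\[
\Omega=c_1\,df|_\cH\wedge\alpha_x+\omega_x+\omega_y,\qquad
\omega_x=c_1f\,d\alpha_x+c_2\,d\beta_x,\quad\omega_y=c_1\,d\alpha_y+c_2\,d\beta_y.
\]
Modulo the forms $dy_i$, we have $df|_\cH=\phi'\cdot(d|x|^2+2z_1f\alpha_x+2z_2\beta_x)$. Direct computation on $\R^4$ gives
\begin{gather*}
(d\alpha)^2=(d\beta)^2=2\,\vol,\qquad d|x|^2\wedge\alpha\wedge d\alpha=|x|^2\,\vol,\\
d\alpha\wedge d\beta=d|x|^2\wedge\alpha\wedge d\beta=\beta\wedge\alpha\wedge d\alpha=\beta\wedge\alpha\wedge d\beta=0.
\end{gather*}
The first summand of $\Omega$ has square zero, and $\alpha_x\wedge\omega_x^2=0$. Hence
\begin{align*}
\Omega^4&=6\,\omega_x^2\wedge\omega_y^2+12c_1\,df|_\cH\wedge\alpha_x\wedge\omega_x\wedge\omega_y^2\\
&=24\,|c|^2\big(c_2^2+c_1^2f\,(f+\phi'|x|^2)\big)\,\vol_x\wedge\vol_y.
\end{align*}
Outside the origin $f>0$ and $\phi'\ge0$, so $\Omega$ is non-degenerate. At the origin $\Omega=c_2d\beta_x+\omega_y\neq0$, so the step is $2$ there as well.
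\end{proof}

\begin{lemma}
All geodesics are ample of step at most $3$.
\end{lemma}

\begin{proof}
At fat points the step is $2$, by \eqref{edual}. Let $\gamma$ be a non-constant geodesic with $\gamma(0)=0$. The function $f$ is flat at the origin. Evaluating \eqref{ecoframe} on $\partial_{z_a}$ and then on $\partial_{y_j}$, we find that every adjoint covector satisfies $\dot c_a=O(t^\infty)$ and
\begin{equation}\label{ey}
\dot\eta_{4+j}=\big(c_1(0)\,d\alpha+c_2(0)\,d\beta\big)(\dot y,e_j)+O(t^\infty),\qquad j=1,\dots,4.
\end{equation}
Suppose that $\lambda\ne0$ and $\eta(0)=\dot\eta(0)=\ddot\eta(0)=0$. Then $c(0)\ne0$, the two-form in \eqref{ey} is non-degenerate, and so $\dot y(0)=\ddot y(0)=0$. Now apply \eqref{ey} to the covector $p$ of the geodesic, whose horizontal part is $\dot\zeta$. It gives
\[
0=\ddot\zeta_5(0)=\ddot y_1(0)+2Q(\dot x(0)).
\]
Thus $\dot x(0)=0$ as well, and $\gamma$ is constant, a contradiction.
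\end{proof}

\begin{lemma}
The origin satisfies \eqref{eC}.
\end{lemma}

\begin{proof}
For $0<\eps<1$ and small $r>0$ consider the curve $\gamma$ given by
\[
x(t)=(2r\sin\eps t,\;r\cos\eps t,\;0,\;0),\qquad y(t)=0,\qquad z(t)=(0,\,-\eps r^2t).
\]
It is horizontal, because $\alpha(\dot x)=0$ and $\beta(\dot x)=-\eps r^2$. Since $Q(x(t))=4r^2$, only $\zeta_1$ and $\zeta_2$ vary along it. For
\[
p=\dot\zeta_1d\zeta_1+\dot\zeta_2d\zeta_2-2\eps\,\vartheta_2,
\]
equation \eqref{ecoframe} reduces to $\ddot x_1=2\eps\dot x_2$ and $4\ddot x_2=-2\eps\dot x_1$, and both hold. So $\gamma$ is a geodesic, with $|\gamma(0)|=r$ and $|p(0)|\le C\eps$.

Write $f(t)=f(\gamma(t))$. Along $\gamma$ we have $-\iota_{\dot\gamma}d\vartheta_1=\dot f\alpha_x+f\,\iota_{\dot x}d\alpha_x$. The adjoint covector with $\lambda(0)=\vartheta_1$ is therefore $\vartheta_1+\eta_3dx_3+\eta_4dx_4$, where
\[
\dot\eta_3=\tfrac12\dot fx_1+f\dot x_1,\qquad\dot\eta_4=-\tfrac12\dot fx_2-f\dot x_2,\qquad\eta(0)=0.
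\]
For small $r$,
\[
f(t)=\exp\Big(-\frac1{r^2(1+3\sin^2\eps t)+\eps^2r^4t^2}\Big),
\]
which increases on $[0,1]$. Hence $|\eta(t)|\le Crf(t)$. Since $x_1(0)=0$ and $\dot x_1\ge0$, we also have $\eta_3\ge\frac12fx_1$. For $s<s'<1$ it follows that
\[
\frac{\int_0^s|\eta|^2}{\int_0^1|\eta|^2}\le\frac{C}{(1-s')\sin^2\eps s'}\,\frac{f(s)^2}{f(s')^2}\longrightarrow0\qquad\text{as }r\to0.
\]
Given $s$ and $\delta$, we obtain \eqref{eC} by choosing first $\eps$ and then $r$ small.
\end{proof}

\subsection{Proof of the existence part of Theorem \ref{tmain}}
Put $\omega=(d\alpha_x+d\alpha_y,\,d\beta_x+d\beta_y)$. With $f$ replaced by $1$, the forms $\vartheta_a$ are left-invariant for the product
\[
(w,z)\cdot(w',z')=\big(w+w',\,z+z'+\tfrac12\omega(w,w')\big),\qquad w=(x,y)\in\R^8.
\]
They define a fat distribution on the compact quotient $M=\Lambda\backslash\R^{10}$, where $\Lambda=(2\mathbb Z)^8\times\mathbb Z^2$.

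Take $\rho_0$ so small that the ball of radius $2\sqrt{\rho_0}$ about the origin embeds in $M$, and let $o$ be the image of its centre. On this ball, replace the invariant distribution by that of Theorem \ref{tloc}. The two agree outside the ball of radius $\sqrt{\rho_0}$. Choose any metric on the resulting distribution that equals $g$ near $o$.

The distribution is fat off $o$. By \eqref{edual}, an abnormal curve is locally constant while it is away from $o$, hence constant. This gives (i), and the structure is ideal. Theorem \ref{tloc} gives (ii) and, together with Proposition \ref{pcollapse}, also (iii). \qed

\section{Sufficient conditions for the \texorpdfstring{$\MCP$}{MCP}}

From now on $M$ is compact.

\subsection{Tame points}
We call $o$ \emph{tame} if for every $R>0$ there are a neighbourhood $\cO$ of $o$ and $C>0$ such that
\begin{equation}\label{etame}
|\eta(1)|\le C\|\eta\|_{L^2(0,1)}
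\end{equation}
for all integral curves of $W$ on $[0,1]$ with $\gamma\subset\cO$ and $|p|\le R$.

\begin{proposition}\label{ptame}
Let the structure be ideal and let $\mu$ be smooth and positive. If $o$ is tame, then \eqref{eMCP} holds for some $N$ and all $x$, $A$ in a neighbourhood of $o$. If all points are tame, the structure has the $\MCP$.
\end{proposition}

\begin{proof}
Let $x$ and $y\in\cS(x)$ be close to $o$, put $\varphi=\frac12d_x^2$, and let $u$ be the minimizing control. By Proposition \ref{pknown}(a),(b), $d\varphi(y)$ and the covector of the geodesic are uniformly bounded, so \eqref{etame} applies. On the space of horizontal parts, the functional $\eta\mapsto\eta_i(1)$ is thus represented by some $v_i\in L^2$ with $\|v_i\|\le C$. By \eqref{edual}, $dE_x(u)v_i=X_i(y)$.

We have $\varphi(E_x(u+\tau v_i))\le\frac12\|u+\tau v_i\|^2$, with equality at $\tau=0$. Comparing second derivatives at $\tau=0$ gives
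\[
D^2\varphi(y)(X_i,X_i)\le\|v_i\|^2-d\varphi(y)\,d^2E_x(u)(v_i,v_i)\le C'.
\]
The difference $\Delta_\mu\varphi-\sum_iD^2\varphi(X_i,X_i)$ is $O(|d\varphi|)$. Hence $\Delta_\mu\varphi(y)\le N$ for a uniform $N>1$, and Proposition \ref{pknown}(c) gives the first assertion.

If all points are tame, by compactness there are $r,N$ such that $\frac12\Delta_\mu d_x^2=1+d_x\Delta_\mu d_x\le N$ at all $y\in\cS(x)$ with $d(x,y)\le r$. If $y\in\cS(x)$ and $d(x,y)>r$, let $z$ be the point of the minimizer at distance $r$ from $y$. Then $y\in\cS(z)$ by Proposition \ref{pknown}(b). Moreover $d_x\le d(x,z)+d_z$, with equality at $y$, so $\Delta_\mu d_x(y)\le\Delta_\mu d_z(y)\le(N-1)/r$. Therefore $\frac12\Delta_\mu d_x^2(y)\le1+(N-1)\operatorname{diam}(M)/r$, and Proposition \ref{pknown}(c) applies again.
\end{proof}

We shall verify \eqref{etame} through the following observation. For smooth $\eta:[0,1]\to\R^k$ and $r\ge1$,
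\begin{equation}\label{eode}
|\eta^{(r)}|\le C\sum_{i<r}|\eta^{(i)}|\ \text{ on }[0,1]\quad\Longrightarrow\quad\|\eta\|_\infty\le C'\|\eta\|_{L^2},
\end{equation}
with $C'=C'(C,r,k)$. Indeed, the functions that satisfy the hypothesis and have unit $C^{r-1}$ norm are relatively compact in $C^{r-1}$, so their $L^2$ norms are bounded away from zero.

\begin{lemma}\label{ldense}
The tame points are dense.
\end{lemma}

\begin{proof}
Work in a chart. For fixed $\xi$, let $I_r(\xi)\subset\R[p,\lambda]$ be the homogeneous ideal generated by the components of $W^i\eta(\xi,\cdot,\cdot)$, $i<r$. Let $L_r(\xi)\subset L'_r(\xi)$ be the parts of degree $r+1$ of $I_r(\xi)$ and $I_{r+1}(\xi)$. Each of these spaces is spanned by finitely many polynomials depending smoothly on $\xi$. Their dimensions are therefore locally constant on an open dense set $\cO_r$. By Baire's theorem $\bigcap_{r\geq 1}\cO_r$ is dense.

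Let $o$ belong to this intersection. By Hilbert's basis theorem, $L_r(o)=L'_r(o)$ for some $r$. The equality persists near $o$, and generators that form a basis of $L_r(o)$ remain a basis of $L_r(\xi)$ nearby. Thus, near $o$, the components of $W^r\eta$ are combinations of those of $W^i\eta$, $i<r$, with coefficients smooth in $\xi$ and polynomial in $(p,\lambda)$. After normalizing $|\lambda(0)|=1$, we get \eqref{etame} from \eqref{eode}.
\end{proof}

\subsection{Almost abnormal geodesics}
Given positive numbers $\ell_j\to0$, we call a sequence of smooth maps \emph{negligible} if each of its $C^m$ norms is $O(\ell_j^D)$ for every $D$. We call it \emph{moderate} if each of its $C^m$ norms is $O(\ell_j^{-D})$ for some $D=D(m)$.

\begin{lemma}\label{lflat}
If $o$ is not tame, there are integral curves $(\gamma_j,p_j,\lambda_j)$ of $W$ on $[0,1]$, bounded in every $C^m$, such that $\gamma_j\to o$, $|\lambda_j(0)|=1$, the lengths $\ell_j=|u_j|$ are positive and tend to $0$, and $\eta_j$ is negligible.
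\end{lemma}

\begin{proof}
By assumption there are integral curves with $\gamma_j\to o$ uniformly, $p_j$ bounded, $|\lambda_j(0)|=1$ and $|\eta_j(1)|>j\|\eta_j\|_{L^2}$. By \eqref{eW} they are bounded in every $C^m$, and therefore $\ell_j\to0$. Also $\ell_j>0$, since $\eta_j$ is not constant.

Fix $D\ge1$. In \eqref{eW}, replace the frame by its Taylor polynomial of degree $D$ at $\gamma_j(0)$, and keep the initial data. Denote the new objects by hats. Along $\gamma_j$ the two frames and their first derivatives differ by $O(\ell_j^D)$. By Gronwall's lemma so do the two solutions, and $\|\eta_j-\hat\eta_j\|_\infty=O(\ell_j^D)$.

Treat the coefficients of the polynomial frame as additional variables, constant in time. Then $\hat W$ is a single polynomial vector field and $\hat\eta$ a single polynomial map. By Hilbert's basis theorem there is $r=r(D)\ge1$ such that the components of $\hat W^r\hat\eta$ lie in the ideal generated by those of $\hat W^i\hat\eta$, $i<r$. All the variables stay bounded, so \eqref{eode} applies to $\hat\eta_j$ uniformly for large $j$. We obtain
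\[
j\|\eta_j\|_{L^2}<|\eta_j(1)|\le C_D\|\eta_j\|_{L^2}+C_D\ell_j^D.
\]
Thus $\|\eta_j\|_{L^2}=O(\ell_j^D)$ for every $D$. Interpolation with the uniform $C^{m+1}$ bound gives the same for the $C^m$ norm.
\end{proof}

\begin{lemma}\label{llimit}
Suppose that $o$ is not tame and that all non-constant geodesics through $o$ are ample at $o$. Then there are linearly independent $\lambda,\nu\in\cH_o^\perp$ and a unit vector $v\in\R^k$ such that
\begin{equation}\label{elimit}
G(\lambda)v=0,\qquad G(\lambda)G(\nu)v=0.
\end{equation}
\end{lemma}

\begin{proof}
Take the sequence of Lemma \ref{lflat}, and put $q_j=p_j-c_j\lambda_j$ with $c_j=\la p_j(0),\lambda_j(0)\ra$. Then $q_j(0)\perp\lambda_j(0)$, and $q_j$ is an adjoint covector with horizontal part $u_j-c_j\eta_j$. So $(\gamma_j,q_j,\lambda_j)$ solves \eqref{eW} up to a negligible error. By induction on $m$, the function $W^m\eta(\gamma_j,q_j,\lambda_j)$ differs from $\eta_j^{(m)}$ by a negligible term, and hence is negligible. Put $\bar q_j=q_j(0)/\ell_j$. By homogeneity,
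\begin{equation}\label{ezero}
W^m\eta(\gamma_j(0),\bar q_j,\lambda_j(0))\to0\qquad\text{for every }m\ge0.
\end{equation}
Along a subsequence, $\lambda_j(0)\to\lambda\in\cH_o^\perp$ and $h(\gamma_j(0),\bar q_j)\to v$, with $|\lambda|=|v|=1$. A finite limit point of $\bar q_j$ would give a non-constant geodesic that is not ample at $o$. So $|\bar q_j|\to\infty$, and we may assume that $\bar q_j/|\bar q_j|\to\nu$. Then $\nu\in\cH_o^\perp$ and $\nu\perp\lambda$. Now \eqref{elimit} follows from \eqref{eW2} and \eqref{ezero}, after dividing the relation for $m=2$ by $|\bar q_j|$.
\end{proof}

\begin{lemma}[Closing lemma]\label{lclosing}
A structure with a point that is not tame is a $C^\infty$ limit of non-ideal structures.
\end{lemma}

\begin{proof}
Take the sequence of Lemma \ref{lflat} and omit the index $j$. Put
\[
\sigma=\ell^{-2}\la u,\eta\ra,\qquad\tilde\lambda=\lambda-\sigma p,\qquad\tilde\eta=h(\gamma,\tilde\lambda)=\eta-\sigma u.
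\]
Both $\sigma$ and $\tilde\eta$ are negligible. We have $\dot{\tilde\eta}=G(\tilde\lambda)u-\dot\sigma u$, and therefore
\begin{equation}\label{eclose}
\dot{\tilde\lambda}=-\sum u_i\tilde\lambda DX_i-\dot\sigma p,\qquad\la u,\tilde\eta\ra=0,\qquad\la u,\dot{\tilde\eta}\ra=-\ell^2\dot\sigma.
\end{equation}
Let $w_0=\tilde\lambda^T/|\tilde\lambda|^2$ and $w=w_0-\ell^{-2}(pw_0)\dot\gamma$. The vector $w$ is moderate. Since $\tilde\lambda\dot\gamma=0$ and $p\dot\gamma=\ell^2$, it satisfies $pw=0$ and $\tilde\lambda w=1$.

The speed $|\dot\gamma|$ is comparable to $\ell$, and $|\ddot\gamma|\le C\ell$ because $\dot u=G(p)u$. Let $e=\dot\gamma(0)/|\dot\gamma(0)|$. There are then $c,t_0>0$, independent of $j$, such that $\la e,\dot\gamma\ra\ge c\ell$ on $[0,2t_0]$. On the ball of radius $c\ell t_0$ about $\gamma(t_0)$, the equation $\la e,\gamma(\tau)\ra=\la e,\xi\ra$ defines a moderate function $\tau(\xi)$, with $\tau(\gamma(t))=t$ for $t$ near $t_0$. Let $\chi$ be a moderate cut-off function supported in this ball and equal to $1$ near its centre. Define
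\[
Y_i(\xi)=\chi(\xi)\,\big[-\tilde\eta_i+\ell^{-2}u_i\,\dot\sigma\;p\cdot(\xi-\gamma)\big]\,w,
\]
where all functions of time are evaluated at $\tau(\xi)$. These vector fields are negligible.

At $\gamma(t)$, for $t$ near $t_0$, we have $Y_i=-\tilde\eta_iw$ and, by \eqref{eclose},
\[
\sum u_iDY_i=w\otimes\big[-\la u,\dot{\tilde\eta}\ra\,d\tau+\dot\sigma\,(p-\ell^2d\tau)\big]=\dot\sigma\,w\otimes p.
\]
Consequently $\sum u_iY_i=0$, $pY_i=0$ and $p\sum u_iDY_i=0$. So, near $t_0$, the curve $\gamma$ is a geodesic of the orthonormal frame $X_i+Y_i$, with the same control and covector. Moreover $\tilde\lambda(X_i+Y_i)=0$ and $\tilde\lambda\sum u_iDY_i=\dot\sigma p$. By \eqref{eclose}, $\tilde\lambda$ is a non-zero adjoint covector for the new frame, with zero horizontal part.

Short arcs of geodesics minimize, so the new structure is not ideal. It agrees with the original one outside the ball and converges to it as $j\to\infty$.
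\end{proof}

\subsection{Proof of Theorem \ref{ttypes}(a)}
If some geodesic is not ample, Corollary \ref{cnonample} gives a collapsing point. Suppose that all geodesics are ample. By Proposition \ref{ptame} and Lemma \ref{llimit}, it is enough to exclude \eqref{elimit}.

If $n=k+1$, which includes the case $k=2$, the space $\cH_o^\perp$ contains no independent pair. If $k=3$, the kernel of $G(\lambda)\ne0$ is $\R v$. It contains $G(\nu)v$, which is orthogonal to $v$, so $G(\nu)v=0$. Then $G(\lambda)$ and $G(\nu)$ are skew-symmetric operators on the plane $v^\perp$, hence proportional. This contradicts the injectivity of $G$ on $\cH_o^\perp$. \qed

\subsection{Minimality of the dimension in Theorem \ref{tmain}}
Assume (i) and (ii), with $n\le9$. By Theorem \ref{ttypes}(a) we may suppose that $n-k\ge2$. At a fat point $\xi$, the rank is even and the Pfaffian $\Pf G$, which is homogeneous of degree $k/2$, has no zero on the connected set $\cH_\xi^\perp\setminus\{0\}$. So $k/2$ is even, and $k=4$.

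By Lemma \ref{llimit} fat points are tame. By Proposition \ref{ptame}, it remains to exclude \eqref{elimit} at $o$.

Over a punctured ball about $o$, the function $\Pf G$ has constant sign on the non-zero elements of $\cH^\perp$. Its differential on $\cH^\perp$ therefore vanishes at each of its zeros over $o$. If $G_0$ is a skew-symmetric $4\times4$ matrix of rank $2$, the formula $\Pf G=G_{12}G_{34}-G_{13}G_{24}+G_{14}G_{23}$ shows that $d\Pf(G_0)G_1=0$ exactly when the form $G_1$ vanishes on $\ker G_0$. We conclude:
\begin{itemize}
\item[$(*)$] if $\lambda_0\in\cH_o^\perp\setminus\{0\}$ and $G(\lambda_0)$ is singular, then the derivative of $G$ at $(o,\lambda_0)$, in any direction tangent to $\cH^\perp$, vanishes as a bilinear form on $\ker G(\lambda_0)$.
\end{itemize}

Suppose that \eqref{elimit} holds. Apply $(*)$ at $\lambda$, in the direction $\nu$, to the vectors $v$ and $G(\nu)v$. This gives $G(\nu)v=0$. So $G(\lambda)$ and $G(\nu)$ vanish on $v$, and act on $v^\perp\cong\R^3$ as cross products with two vectors spanning a plane $\Pi$. Let $e$ be a unit normal to $\Pi$ in $v^\perp$. For $a\in\Pi$, let $\lambda_a\in\operatorname{span}\{\lambda,\nu\}$ be the covector with $G(\lambda_a)=a\times{}$ on $v^\perp$. Choose $p_a$, linear in $a$, with $h(o,p_a)=a$.

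Let $a\in\Pi$ be a unit vector, $b=e\times a$ and $c\in\R$. Consider the integral curve of $W$ starting from $(o,\,p_a+c\lambda_b,\,\lambda_a)$. It has $\eta(0)=\dot\eta(0)=0$ and, by \eqref{eW2},
\[
\ddot\eta(0)=R(a)+c\,a\times(b\times a)=R(a)+c\,b,\qquad R(a)=W^2\eta(o,p_a,\lambda_a).
\]
Since $\eta(0)=\dot\eta(0)=0$, the adjoint covector is tangent to $\cH^\perp$ at $t=0$. By $(*)$ and \eqref{eW2}, $\ddot\eta(0)$ is orthogonal to $\ker G(\lambda_a)=\operatorname{span}\{v,a\}$. The function $\la R(a),e\ra$ is odd, so it vanishes for some unit $a\in\Pi$. For this $a$, the choice $c=-\la R(a),b\ra$ gives $\ddot\eta(0)=0$. This contradicts (ii), and completes the proof of Theorem \ref{tmain}. \qed

\section{Conformal perturbations}

\subsection{Generic conformal factors}
Let $U>0$ be smooth. By the Maupertuis principle, the non-constant geodesics of $Ug$ are, up to parametrization, the projections of the zero-energy trajectories of $H-U$. Let $W_U$ be the vector field obtained from \eqref{eW} by adding $dU$ to the right-hand side of the equation for $p$; it is defined whatever the sign of $U$. Ampleness of the geodesics of $Ug$ can be read from the functions $W_U^i\eta$.

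\begin{lemma}\label{lgeneric}
Let $m\ge0$, and let $\psi$ be smooth and compactly supported in a chart. Let $S$ be the set of points $\xi$ at which all derivatives of $\psi$ of order less than $m$ vanish and $D^m\psi(w,\dots,w)\ne0$ for all $w\in\cH_\xi\setminus\{0\}$. For $m=0$ this means $S=\{\psi\neq0\}$.

Then, for almost every polynomial $P$ of degree at most $3n+1$, the maps $W_{U+\psi P}^i\eta$, $0\le i\le m+3n+2$, have no common zero $(\xi,p,\lambda)$ with $\xi\in S$, $h(\xi,p)\ne0$ and $\lambda\ne0$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the space of these polynomials, and let $\Sigma\subset\R^{3n}\times\mathcal P$ be the set of all $(\xi,p,\lambda,P)$ giving such a zero. Fix a point of $\Sigma$, with trajectory $\gamma$ and $u=h(\xi,p)$. Then $\lambda\in\cH_\xi^\perp$, $G(\lambda)u=0$ and $G(\lambda)\ne0$. We can therefore choose affine functions $a,b$ vanishing at $\xi$ such that
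\[
da(\dot\gamma(0))=1,\qquad db(\dot\gamma(0))=\la h(\xi,db),u\ra=0,\qquad e:=G(\lambda)h(\xi,db)\ne0.
\]
Vary $P$ in the direction $a^jb$, where $0\le j\le3n$, and put $r=m+j$. Since $b(\gamma(t))=O(t^2)$, along $\gamma$ we have
\[
d(\psi a^jb)=\kappa\,t^r\,db+O(t^{r+1}),\qquad\kappa=\tfrac1{m!}D^m\psi(\dot\gamma(0),\dots,\dot\gamma(0))\ne0.
\]
The linearized system, with zero initial data, gives $\delta p=\kappa\frac{t^{r+1}}{r+1}db+O(t^{r+2})$, while $\delta\xi$ and $\delta\lambda$ are $O(t^{r+2})$. By \eqref{edual},
\[
\delta\dot\eta=\kappa\,\frac{t^{r+1}}{r+1}\,e+O(t^{r+2}).
\]
So the $3n+1$ functions $\la W_{U+\psi P}^{m+j+2}\eta,e\ra$ have an invertible triangular Jacobian in the directions $a^jb$. Thus $\Sigma$ is locally contained in a submanifold of dimension $\dim\mathcal P-1$, and its projection to $\mathcal P$ has measure zero.
\end{proof}

\begin{proposition}\label{pconformal}
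Let $F\subset M$ be a closed set containing no non-constant abnormal curve. Suppose that every point of $F$ is a limit of points of $M\setminus F$ lying on non-constant abnormal geodesics. Then there are functions $U$, arbitrarily $C^\infty$-close to $1$ and with $U-1$ flat on $F$, such that $Ug$ is ideal, its geodesics are ample of step at most $3n+3$ outside $F$, and all points of $F$ are collapsing for $Ug$.
\end{proposition}

\begin{proof}
The set $\mathscr U$ of smooth $U>0$ with $U-1$ flat on $F$ is a Baire space. We show that the conclusion holds on a residual subset.

The triples $(\xi,p,\lambda)$ with $\xi\notin F$, $h(\xi,p)\ne0$ and $\lambda\ne0$ form a countable union of compact sets, each lying over a chart. On each of them, the absence of a common zero of the $W_U^i\eta$, $i\le3n+2$, is an open condition on $U$. It is dense by Lemma \ref{lgeneric}, with $m=0$ and $\psi$ supported off $F$. So the assertion on ampleness holds on a residual set. It implies that $Ug$ is ideal, since a non-constant abnormal minimizer would have to lie in $F$.

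Now fix $o\in F$, $s\in(0,1)$ and $\delta>0$. The set of $U$ for which \eqref{eC} has a solution, for the frame $U^{-1/2}X_i$, is open. We claim that it is dense.

It suffices to approximate those $U$ that equal $1$ near $F$. Indeed, these are dense in $\mathscr U$: multiply $U-1$ by cut-offs that vanish within distance $\eps$ of $F$, equal $1$ beyond distance $3\eps$, and have $i$-th derivatives $O(\eps^{-i})$. For such a $U$, the hypothesis and a rescaling of time give an injective abnormal geodesic $\gamma:[0,1]\to M\setminus F$ of $Ug$, with $|\gamma(0)-o|<\delta$ and $|p(0)|<\delta$. Let $\lambda\ne0$ be an adjoint covector with $\eta\equiv0$.

Fix $s'\in(s,1)$ and a bump function $\psi$ with $\psi(\gamma(s'))\neq0$, supported off $F\cup\gamma([0,s])$. Replace $U$ by $U+\psi P$, with $P$ small and as in Lemma \ref{lgeneric}, and keep the initial data. The integral curve is unchanged on $[0,s]$, so $\eta=0$ there. At time $s'$ the new geodesic lies in $\{\psi\ne0\}$, where it is ample, so $\eta\not\equiv0$ on $[0,1]$. Hence \eqref{eC} holds, which proves the claim.

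Finally, intersect these sets over rational $s,\delta$ and over $o$ in a countable dense subset of $F$. Condition \eqref{eC} for one $s$ implies it for all smaller ones. By Proposition \ref{pcollapse} these points $o$ are collapsing. Since the collapsing points form a closed set, so are all points of $F$.
\end{proof}

\subsection{Proof of Theorem \ref{ttypes}(b)}
Choose distinct pairs $(a_l,b_l)$, $l=1,\dots,n-k$, with $1\le a_l<b_l\le k$, the first two being $(3,4)$ and $(1,2)$. On $\R^k\times\R^{n-k}$, the forms
\[
\vartheta_l=dz_l-\tfrac12(x_{a_l}dx_{b_l}-x_{b_l}dx_{a_l})
\]
and the metric $g=|dx|^2$ define a Carnot group of step $2$ with rational structure constants. Let $M$ be its quotient by a cocompact lattice, and let $o$ be the image of the origin. By \eqref{ecoframe} with $\zeta=x$, the curves
\[
x(t)=(r\cos t,\,r\sin t,\,0,\dots,0),\qquad z(t)=(r,\,r^2t/2,\,0,\dots,0),\qquad|t|\le1,
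\]
are geodesics, with $p=\sum\dot x_idx_i+\vartheta_2$. They are also abnormal, with $\lambda=\vartheta_1$. For small $r>0$ they avoid $o$, and they converge to it as $r\to0$.

Let $\psi=\chi\cdot(|x|^2-z_1^2)^2$, where $\chi$ is a cut-off equal to $1$ near $o$. Lemma \ref{lgeneric} applies with $m=4$ and $o\in S$. It gives a small $P$ such that all non-constant geodesics of $g'=(1+\psi P)g$ through $o$ are ample at $o$, of step at most $3n+7$. Since $\psi$ and $d\psi$ vanish along the curves above, these are still abnormal geodesics of $g'$.

Apply Proposition \ref{pconformal} to $g'$, with $F=\{o\}$. The resulting metric has the same infinite jet at $o$ as $g'$, so the bound on the step at $o$ is preserved. This metric has all the required properties. \qed

\subsection{Proof of Theorem \ref{tstable}}
The set (c) is contained in (b). By Proposition \ref{ptame}, an element of (b) is either non-ideal or has a point that is not tame. By Lemma \ref{lclosing}, it lies in the closure of (a). An element of (a) lies in the closure of (c): apply Proposition \ref{pconformal} with $F$ a single point of a non-constant abnormal minimizer. The three closures therefore coincide.

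For the last assertion it is now enough to find a non-ideal metric conformal to a given $g$. Take an embedded arc $\gamma$ of a smooth abnormal curve, parametrized so that $|u|^2=2$, and any smooth covector $p$ along it with $h(\gamma,p)=u$. Put $\kappa=\dot p+\sum u_i\,p\,DX_i$. Then $\kappa\dot\gamma=\la u,\dot u\ra=0$, so there is a smooth $U>0$ with $U=1$ and $dU=\kappa$ along a subarc. On this subarc $(\gamma,p)$ is a zero-energy trajectory of $H-U$. Thus $Ug$ has a non-constant abnormal geodesic and is not ideal.

If $k$ is odd, $G(\lambda)$ is always singular. Near a point of $\cH^\perp$ where its rank is maximal, choose a smooth unit vector $u(\xi,\lambda)$ in its kernel. By \eqref{edual}, the equations $\dot\xi=\sum u_iX_i$ and \eqref{eadj} define a vector field tangent to $\cH^\perp$. Its integral curves project to smooth non-constant abnormal curves. \qed

\subsection{Proof of Theorem \ref{tsize}}
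The points having a neighbourhood as in the statement form an open set. This set is dense by Lemma \ref{ldense} and Proposition \ref{ptame}.

For the second assertion, let $M_0$ be a compact quotient of the three-dimensional Heisenberg group. Give $M=M_0\times S^1$ the product structure and the normalized product volume. For $\lambda\in\cH^\perp$ non-zero, the kernel of $G(\lambda)$ is tangent to $S^1$. So the abnormal curves are the horizontal curves contained in the circles $\{\xi\}\times S^1$, and these circles are geodesics.

Let $T\subset S^1$ be closed and nowhere dense, of normalized length at least $1-\eps$. The set $F=M_0\times T$ has measure at least $1-\eps$ and satisfies the hypotheses of Proposition \ref{pconformal}, which provides the required structure. \qed

\end{document}
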